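\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title{A short proof of slow energy growth for periodically driven
  quantum systems with shrinking gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
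\maketitle

\begin{abstract}\noindent
  Let $H(t)=H+V(t)$, where the eigenvalues of $H$ grow like
  $n^\alpha$, $0<\alpha<1$, and $V(t)$ is periodic in time, with
  matrix entries of order $\langle m-n\rangle^{-p}\max\{m,n\}^{\alpha-1}$,
  $p>2$. Duclos, Lev and \v{S}\v{t}ov\'\i\v{c}ek proved that, for
  small and differentiable $V$, the energy grows at most like a power
  of time whose exponent tends to zero as $p\to\infty$. We give a
  short proof of their theorem in which the Hamiltonian is neither
  brought to a normal form nor diagonalized. The initial state is
  split into two spectral components of the monodromy operator, and
  each of them is shown to avoid a periodic family of energy windows.
  The proof needs no smallness or differentiability of $V$, and it
  gives the smaller exponent $\alpha/(\alpha+p(1-\alpha))$. As an
  application we treat Howland's model at arbitrary coupling.
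\end{abstract}

\section{Introduction}

The rate at which a driven quantum system $H(t)=H+V(t)$ can absorb
energy depends strongly on the gaps in the spectrum of $H$. When the
gaps increase, adiabatic methods are available. With their help Nenciu
\cite{N} bounded the energy by a power of time whose exponent is small
if $V$ is sufficiently smooth in $t$; see \cite{MR,BGMR} for
extensions. For shrinking gaps, the Floquet spectrum was studied by
Howland \cite{H}, and bounds on the energy were obtained by Joye
\cite{J} and by Barbaroux and Joye \cite{BJ}. Arbitrarily small
exponents were then reached by Duclos, Lev and
\v{S}\v{t}ov\'\i\v{c}ek \cite{DLS}, whose theorem is the subject of
this paper.

Its setting is the following. On a separable Hilbert space $\Hs$, let
$H=\sum_{n\geq1}E_nP_n$ be self-adjoint, with eigenvalues
$E_1<E_2<\dots$ and eigenprojections $P_n$ of arbitrary rank. Fix
$\gamma\in\,]0,\frac12[\,$, put $\alpha=1-2\gamma$, and suppose that
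\begin{equation}
  \label{gap}
  |E_m-E_n| \leq C_H\,\frac{|m-n|}{\max\{m,n\}^{2\gamma}}\,.
\end{equation}
The perturbation $V(t)$ is bounded, symmetric and $T$-periodic. Writing
$B_{m,n}=P_mBP_n$ and $\langle k\rangle=\max\{1,|k|\}$, one measures
it by
\begin{equation}
  \label{norm}
  \|V\|_{p,\gamma} := \sup_{t}\,\sup_{m,n}\,
  \langle m-n\rangle^p\max\{m,n\}^{2\gamma}\,\|V(t)_{m,n}\|,
  \qquad p>2.
\end{equation}
Assume, in addition, that the reverse of (\ref{gap}) holds with some
positive constant, that $V$ is strongly $C^1$, that
$\ceil{p-1}(1-\alpha)>\frac12$, and that $\|V\|_{p,\gamma}$ is
sufficiently small. The main theorem of \cite{DLS} then states that
the propagator $U(t,s)$ of $H+V(t)$ maps the form domain $Q_H$ of $H$
onto itself, and that for all $\Psi\in Q_H$,
\begin{equation}
  \label{DLS}
  \langle H\rangle_\Psi(t) := \langle U(t,0)\Psi,HU(t,0)\Psi\rangle
  = O(t^\sigma),\qquad
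  \sigma = \frac{2\alpha}{2\ceil{p-1}(1-\alpha)-1}\,.
\end{equation}

The proof in \cite{DLS}, the only one known to us, rests on a product
calculus for classes of infinite matrices. It alternates Howland's
anti-adiabatic transform with an infinite diagonalization scheme, whose
convergence is the reason for the smallness assumption, and finally
applies an estimate of Joye to the transformed Hamiltonian. Later,
Montalto \cite{M} obtained bounds $O(t^\eta)$, for every $\eta>0$, for
equations with sublinear dispersion on the circle. He allows large,
even unbounded, quasi-periodic perturbations, but these are smooth
pseudodifferential operators, and the proof is again an iterated normal
form.

Here we work with the original Hamiltonian throughout. Let
$M=U(T,0)$ be the monodromy operator. At high energies $M$ is close to
$e^{-\im TH}$. A state whose spectral support with respect to $M$ lies
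in an arc is therefore very small at those high energies $E$ for which
$e^{-\im TE}$ is away from the arc, and it stays so \emph{for all
  times}. These energies form a periodic family of windows, which we
call barriers. We replace $H^{1/2}$ by a step function of $H$ that
jumps only in the middle of the barriers. Such an observable is almost
conserved on the state. Since two arcs cover the circle, a bound for
all states follows. The proof consists of
Lemma~\ref{matrix}, Subsection~\ref{sec:proof} and
Section~\ref{sec:barrier}. Apart from the existence of the propagator,
it uses only the spectral theorem and Young's inequality. It needs
none of the four additional assumptions listed above, and it improves
the exponent in (\ref{DLS}).

Several ingredients have a history. The idea of controlling Sobolev
norms through the localization of Floquet solutions near
well-separated resonant sites is due to Bourgain \cite{B1,B2}; see
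also Wang \cite{W}. Those papers treat the Laplacian on a torus and
work on a space-time Fourier lattice. Our barrier estimate is an
analogue for spectral projections of $M$. Its first step is the
argument behind the $\sin\theta$ theorem of Davis and Kahan \cite{DK},
and its iteration over nested sets is a familiar way of proving decay
in a classically forbidden region. Spectral projections of driven and
undriven monodromy operators were also compared, in a different regime,
by Sagiv and Weinstein \cite{SW}. Finally, an energy threshold chosen
as a power of $t$ is used in \cite{N,J,DLS}.

\section{The bound on the energy}

\subsection{The gap condition and a matrix estimate}

Throughout, $H$ obeys (\ref{gap}), $p>2$, and $V(t)$ is bounded,
symmetric, $T$-periodic and strongly continuous, with
$\|V\|_{p,\gamma}<\infty$. The letters $C,c$ denote positive constants
depending only on these data. We put
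\begin{displaymath}
  \nu := \frac{2\gamma}{\alpha} = \frac{1-\alpha}{\alpha}\,.
\end{displaymath}
Conditions (\ref{gap}) and (\ref{norm}) enter the proof only through
the next lemma. It says that $V$ is of size $R^{-\nu}$ above the energy
$R$, and that the part of it which changes the energy by at least a
fixed amount is of size $R^{-p\nu}$.

\begin{lemma}
  \label{matrix}
  Let $R\geq1$ and $t\in\R$. Let $B$ be a bounded operator such that
  \begin{displaymath}
    \|B_{m,n}\| \leq (1+|E_m-E_n|)\,\|V(t)_{m,n}\|
    \quad\text{for all } m,n,
  \end{displaymath}
  and $B_{m,n}=0$ whenever $\max\{E_m,E_n\}<R$. Then:
  \begin{enumerate}
  \item[(i)] $\|B\|\leq CR^{-\nu}$.
  \item[(ii)] If $\delta>0$ and also $B_{m,n}=0$ whenever
    $|E_m-E_n|<\delta$, then $\|B\|\leq C_\delta R^{-p\nu}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Taking $m=1$ in (\ref{gap}) gives $E_n\leq Cn^\alpha$. So if
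  $B_{m,n}\neq0$, then $\max\{m,n\}^{-2\gamma}\leq CR^{-\nu}$. With
  $k=m-n$, it follows that
  \begin{displaymath}
    |E_m-E_n| \leq CR^{-\nu}|k|,\qquad
    \|B_{m,n}\| \leq b_k :=
    CR^{-\nu}\,(1+R^{-\nu}|k|)\,\langle k\rangle^{-p}.
  \end{displaymath}
  Since $\|P_mB\psi\|\leq\sum_n\|B_{m,n}\|\,\|P_n\psi\|$, Young's
  inequality bounds $\|B\|$ by the sum of $b_k$ over the values of $k$
  that occur. As $p>2$, this proves (i). In case (ii) only values
  $|k|\geq c\,\delta R^\nu$ occur. For these
  $b_k\leq C_\delta R^{-2\nu}|k|^{1-p}$, and the sum is at most
  $C_\delta R^{-2\nu}R^{-(p-2)\nu}=C_\delta R^{-p\nu}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{main}
  Assume (\ref{gap}) with $\gamma\in\,]0,\frac12[$ and put
  $\alpha=1-2\gamma$. Let $p>2$, and let $V(t)$ be a strongly
  continuous $T$-periodic family of bounded symmetric operators with
  $\|V\|_{p,\gamma}<\infty$. Then $U(t,s)Q_H=Q_H$ for all $t,s$, and
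  every $\Psi\in Q_H$ satisfies
  \begin{displaymath}
    \langle H\rangle_\Psi(t) = O(|t|^{\sigma_*})
    \quad\text{as } |t|\to\infty,\qquad
    \sigma_* = \frac{1}{1+p\nu} = \frac{\alpha}{\alpha+p(1-\alpha)}\,.
  \end{displaymath}
\end{theorem}

\begin{rems*}
  (i) Theorem~\ref{main} contains the theorem of \cite{DLS}. Its
  hypotheses are weaker, and under those of \cite{DLS} we have
  \begin{displaymath}
    0 < \ceil{p-1}(1-\alpha)-\tfrac12 < \alpha+p(1-\alpha),
  \end{displaymath}
  so that $\sigma_*<\sigma$. For instance, if $\alpha=2/3$ and
  $4<p\leq5$, then $\sigma=4/5$ and $\sigma_*=2/(p+2)<1/3$. We do not
  claim that $\sigma_*$ is optimal.

  (ii) As in \cite{DLS}, the eigenvalues may have infinite
  multiplicity, and no non-resonance condition is imposed on $T$.
\end{rems*}

\subsection{An application: Howland's model}

This subsection is not needed for the proof of Theorem~\ref{main}. Let
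$H=|-\im\partial_\theta|^\alpha$ on $L^2(S^1,\dd\theta)$, with
$0<\alpha<1$. Here $E_n=(n-1)^\alpha$, the range of $P_n$ is spanned by
$e^{\pm\im(n-1)\theta}$, and (\ref{gap}) holds. A potential has no
decay along the diagonal, but, as in \cite{H,DLS}, one gauge
transformation supplies it.

\begin{corollary}
  Let $k\geq4$, and let $t\mapsto v(\cdot,t)$ be a continuous
  $T$-periodic map into $C^k(S^1,\R)$ with
  $\int_0^Tv(\theta,t)\,\dd t=0$. Then the evolution generated by
  $H+v(\theta,t)$ preserves $Q_H$, and
  $\langle H\rangle_\Psi(t)=O(|t|^{\alpha/(\alpha+(k-1)(1-\alpha))})$
  for every $\Psi\in Q_H$.
\end{corollary}

\begin{proof}
  Let $J(t)$ be multiplication by
  $\exp(\im\int_0^tv(\theta,s)\,\dd s)$. It is unitary and periodic,
  and $\|J_{m,n}\|\leq C\langle m-n\rangle^{-k}$ by integration by
  parts. By (\ref{gap}), $[J,H]$ is bounded and norm continuous in $t$.
  The substitution $\phi=J(t)\psi$ replaces $H+v$ by $JHJ^*=H+V(t)$,
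  where $V=[J,H]J^*$. Using
  $\max\{m,n\}\leq2\max\{m,\ell\}\langle\ell-n\rangle$ and $2\gamma<1$,
  we get
  \begin{displaymath}
    \max\{m,n\}^{2\gamma}\|V_{m,n}\|
    \leq C\sum_\ell\langle m-\ell\rangle^{1-k}
    \langle\ell-n\rangle^{1-k}
    \leq C\langle m-n\rangle^{1-k}.
  \end{displaymath}
  So Theorem~\ref{main} applies with $p=k-1$. Since $JHJ^*-H$ is
  uniformly bounded, $J(t)Q_H=Q_H$ and the energies of $\phi$ and
  $\psi$ differ by $O(1)$.
\end{proof}

In \cite{DLS} this model is treated at small coupling, with the
exponent $2\alpha/(2(k-2)(1-\alpha)-1)$. For smooth $v$, the
conclusion that every positive exponent will do is contained in
\cite{M}.

\section{Derivation of the main theorem}

\subsection{The barrier estimate}

Rescaling time and adding a constant to $H$, we may assume that
$T=2\pi$ and $E_1\geq0$. Then $Q_H=\Dom(H^{1/2})$ is a Hilbert space
with the norm $\|\Psi\|_Q=\|(1+H)^{1/2}\Psi\|$.

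Because $V$ is bounded and strongly continuous, the Dyson series in the
interaction picture defines a unitary propagator $U(t,s)$
\cite[Section~X.12]{RS}. Writing $U(t)=U(t,0)$, the family
$\Omega(t)=e^{\im tH}U(t)$ is strongly $C^1$ and solves
$\im\dot\Omega=e^{\im tH}V(t)e^{-\im tH}\Omega$. For a bounded function
$f$, we integrate the derivatives of $\Omega$ and of
$\Omega^*f(H)\Omega=U^*f(H)U$ and obtain two Duhamel formulas:
\begin{align}
  \label{D1}
  U(t) &= e^{-\im tH}
  -\im\int_0^te^{-\im(t-s)H}\,V(s)U(s)\,\dd s,\\
  \label{D2}
  f(H)U(t) &= U(t)f(H)
  -\im\int_0^tU(t,s)\,[f(H),V(s)]\,U(s)\,\dd s.
\end{align}

Let $M=U(2\pi)$, and let $\Pi$ be the spectral projection of $M$ for
the arc $\{|z|=1,\ \re z\leq\frac12\}$. On this arc
$|1+z|^2=2+2\re z\leq3$. Together with the periodicity of $V$ this
gives
\begin{equation}
  \label{Pi}
  \|(1+M)\Pi\| \leq \sqrt3,\qquad
  U(t+2\pi k)\Pi = U(t)\Pi M^k \quad(k\in\Z).
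\end{equation}

Put $q=\ceil{p}$ and $\delta=1/(8q)$. Given an integer $R\geq1$, we
denote by $\chi_j$, for $j=1,\dots,q+1$, the spectral projection of $H$
for the set
\begin{displaymath}
  A_j = \big\{E\in\R;\ \dist(E,\{R+1,R+2,\dots\})\leq j\delta\big\}
  \subset [R,\infty[\,.
\end{displaymath}
The intervals that make up $A_1$ are the barriers.

\begin{proposition}
  \label{barrier}
  For all integers $R\geq1$ and all $t\in\R$,
  \begin{displaymath}
    \|\chi_1U(t)\Pi\| \leq CR^{-p\nu}.
  \end{displaymath}
\end{proposition}

We first deduce the theorem, and prove the proposition in
Section~\ref{sec:barrier}.

\subsection{Proof of Theorem~\ref{main}}
\label{sec:proof}

\emph{Step 1: an almost conserved step function.} For integers
$1\leq R\leq L$, put
\begin{displaymath}
  f(E) = \min\big\{L,\max\{R,\floor{E}\}\big\}^{1/2},\qquad
  B(s) = R^{1/2}\,[f(H),V(s)].
\end{displaymath}
Then $B(s)_{m,n}=R^{1/2}(f(E_m)-f(E_n))V(s)_{m,n}$, and
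\begin{displaymath}
  R^{1/2}\,|f(E_m)-f(E_n)| \leq 1+|E_m-E_n|.
\end{displaymath}
Moreover, $B(s)_{m,n}=0$ unless one of the integers $R+1,R+2,\dots$
lies in the closed interval with endpoints $E_m$ and $E_n$. In that
case $\max\{E_m,E_n\}\geq R$, and either $E_n\in A_1$ or
$|E_m-E_n|\geq\delta$. So Lemma~\ref{matrix}(i) applies to $B(s)$, and
Lemma~\ref{matrix}(ii) applies to $B(s)(1-\chi_1)$. With
Proposition~\ref{barrier} we obtain, uniformly in $s$, $R$ and $L$,
\begin{equation}
  \label{B}
  \begin{gathered}
    \|B(s)\| \leq C,\\
    \|B(s)U(s)\Pi\| \leq \|B(s)\|\,\|\chi_1U(s)\Pi\|
    +\|B(s)(1-\chi_1)\| \leq CR^{-p\nu}.
  \end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2: states in the range of $\Pi$.} Let
$\Psi\in Q_H$. By (\ref{D2}),
\begin{displaymath}
  \|f(H)U(t)\Psi\| \leq \|f(H)\Psi\|
  +|t|\,R^{-1/2}\sup_s\|B(s)U(s)\Psi\|.
\end{displaymath}
As $L\to\infty$, $f(E)^2$ increases to $\max\{R,\floor{E}\}$, which
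lies between $(1+E)/3$ and $R(1+E)$ for $E\geq0$. Monotone convergence
and (\ref{B}) show that $U(t)\Psi\in Q_H$ and
\begin{align}
  \label{crude}
  \|U(t)\Psi\|_Q &\leq C(1+|t|)\,\|\Psi\|_Q
  &&\text{(take $R=1$)},\\
  \nonumber
  \|U(t)\Psi\|_Q &\leq C\big(R^{1/2}+|t|R^{-1/2-p\nu}\big)\|\Psi\|_Q
  &&\text{if } \Psi\in\Ran\Pi.
\end{align}
The origin of time is arbitrary, so $U(t,s)Q_H\subset Q_H$ for all
$t,s$, and equality holds because $U(t,s)^{-1}=U(s,t)$. In the second
estimate we choose $R=\ceil{(1+|t|)^{\sigma_*}}$. Then
$|t|\leq R^{1+p\nu}$, and therefore
\begin{equation}
  \label{good}
  \|U(t)\Psi\|_Q^2 \leq C(1+|t|)^{\sigma_*}\|\Psi\|_Q^2
  \qquad\text{for } \Psi\in Q_H\cap\Ran\Pi.
\end{equation}

\medskip\noindent\emph{Step 3: arbitrary states.} Choose a smooth
function $g(z)=\sum_{k\in\Z}g_kz^k$ on the unit circle with $g=0$ for
$\re z\geq\frac12$ and $g=1$ for $\re z\leq-\frac12$. We have
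$\sum_k(1+|k|)|g_k|<\infty$ and $M^k=U(2\pi k)$. So by (\ref{crude}),
$g(M)=\sum_kg_kM^k$ is bounded on $Q_H$. Given $\Psi\in Q_H$, both
\begin{displaymath}
  \Psi_1 = g(M)\Psi \qquad\text{and}\qquad \Psi_2 = (1-g(M))\Psi
\end{displaymath}
thus belong to $Q_H$. The first lies in $\Ran\Pi$, and so it obeys
(\ref{good}). The second lies in the spectral subspace of $-M$ for the
arc $\re z\leq\frac12$. But $-M$ is the monodromy operator of
$(H+\frac12)+V(t)$. This Hamiltonian satisfies the same hypotheses, its
propagator is $e^{-\im t/2}U(t)$, and $H+\frac12$ defines an equivalent
norm on $Q_H$. Hence $\Psi_2$ obeys the bound in (\ref{good}) too.
Adding the two estimates,
\begin{displaymath}
  0 \leq \langle H\rangle_\Psi(t) \leq \|U(t)\Psi\|_Q^2
  \leq C(1+|t|)^{\sigma_*}\|\Psi\|_Q^2. \tag*{\qedsymbol}
\end{displaymath}

\section{Proof of Proposition~\ref{barrier}}
\label{sec:barrier}

The idea is that a state from $\Ran\Pi$ can be present in $A_j$ only
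through the action of $V$ during a single period. Either it comes from
the slightly larger set $A_{j+1}$, at the price $R^{-\nu}$, or it
jumps by at least $\delta$ in energy, at the price $R^{-p\nu}$.

Put $a_j=\sup_{t\in\R}\|\chi_jU(t)\Pi\|$. By (\ref{Pi}) it suffices to
take the supremum over $t\in[0,2\pi]$. Fix $j\leq q$. Since
$A_j\subset[R,\infty[$ and $\dist(A_j,\R\setminus A_{j+1})\geq\delta$,
Lemma~\ref{matrix} gives
\begin{align*}
  \|\chi_jV(s)U(s)\Pi\|
  &\leq \|\chi_jV(s)\|\,a_{j+1}+\|\chi_jV(s)(1-\chi_{j+1})\|\\
  &\leq C\big(R^{-\nu}a_{j+1}+R^{-p\nu}\big).
\end{align*}
By (\ref{D1}), for $0\leq t\leq2\pi$,
\begin{equation}
  \label{eta}
  \|\chi_j\big(U(t)-e^{-\im tH}\big)\Pi\|
  \leq \eta_j := C\big(R^{-\nu}a_{j+1}+R^{-p\nu}\big).
\end{equation}

Let $M_0=e^{-2\pi\im H}$ and $X=\chi_j\Pi$. As $\chi_j$ commutes with
$M_0$ and $\Pi$ commutes with $M$,
\begin{displaymath}
  (1+M_0)X = X(1+M)\Pi-\chi_j(M-M_0)\Pi.
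\end{displaymath}
Every $E\in A_j$ is within $\frac18$ of an integer, so that
$|1+e^{-2\pi\im E}|\geq2\cos\frac\pi8$. The left-hand side therefore
has norm at least $2\cos\frac\pi8\,\|X\|$. By (\ref{Pi}) and
(\ref{eta}) with $t=2\pi$, the right-hand side has norm at most
$\sqrt3\,\|X\|+\eta_j$. Since $2\cos\frac\pi8-\sqrt3>\frac19$, we find
$\|X\|\leq9\eta_j$. Using (\ref{eta}) once more,
\begin{displaymath}
  a_j \leq \|X\|+\eta_j \leq C\big(R^{-\nu}a_{j+1}+R^{-p\nu}\big),
  \qquad j=1,\dots,q.
\end{displaymath}
Starting from $a_{q+1}\leq1$ and recalling that $q\geq p$, we conclude
that
\begin{displaymath}
  a_1 \leq C\big(R^{-q\nu}+R^{-p\nu}\big) \leq CR^{-p\nu}.
  \tag*{\qedsymbol}
\end{displaymath}

\begin{thebibliography}{99}

\bibitem{BGMR} Bambusi D., Gr\'ebert B., Maspero A., Robert D.,
  \emph{Growth of Sobolev norms for abstract linear Schr\"odinger
    equations}, J.~Eur. Math. Soc. \textbf{23} (2021) 557--583.

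\bibitem{BJ} Barbaroux J.~M., Joye A., \emph{Expectation values of
    observables in time-dependent quantum mechanics}, J.~Stat. Phys.
  \textbf{90} (1998) 1225--1249.

\bibitem{B1} Bourgain J., \emph{Growth of Sobolev norms in linear
    Schr\"odinger equations with quasi-periodic potential}, Commun.
  Math. Phys. \textbf{204} (1999) 207--247.

\bibitem{B2} Bourgain J., \emph{On growth of Sobolev norms in linear
    Schr\"odinger equations with smooth time dependent potential},
  J.~Anal. Math. \textbf{77} (1999) 315--348.

\bibitem{DK} Davis C., Kahan W.~M., \emph{The rotation of eigenvectors
    by a perturbation.~III}, SIAM J.~Numer. Anal. \textbf{7} (1970)
  1--46.

\bibitem{DLS} Duclos P., Lev O., \v{S}\v{t}ov\'\i\v{c}ek P., \emph{On
    the energy growth of some periodically driven quantum systems with
    shrinking gaps in the spectrum}, J.~Stat. Phys. \textbf{130} (2008)
  169--193; arXiv:0710.2331.

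\bibitem{H} Howland J.~S., \emph{Floquet operators with singular
    spectrum, III}, Ann. Inst. H.~Poincar\'e \textbf{69} (1998)
  265--273.

\bibitem{J} Joye A., \emph{Upper bounds for the energy expectation in
    time-dependent quantum mechanics}, J.~Stat. Phys. \textbf{85}
  (1996) 575--606.

\bibitem{MR} Maspero A., Robert D., \emph{On time dependent
    Schr\"odinger equations: global well-posedness and growth of
    Sobolev norms}, J.~Funct. Anal. \textbf{273} (2017) 721--781.

\bibitem{M} Montalto R., \emph{Growth of Sobolev norms for time
    dependent periodic Schr\"odinger equations with sublinear
    dispersion}, arXiv:1802.04138.

\bibitem{N} Nenciu G., \emph{Adiabatic theory: stability of systems
    with increasing gaps}, Ann. Inst. H.~Poincar\'e~A \textbf{67}
  (1997) 411--424.

\bibitem{RS} Reed M., Simon B., \emph{Methods of Modern Mathematical
    Physics II}, Academic Press, New York, 1975.

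\bibitem{SW} Sagiv A., Weinstein M.~I., \emph{Near invariance of
    quasi-energy spectrum of Floquet Hamiltonians}, arXiv:2304.10685.

\bibitem{W} Wang W.-M., \emph{Logarithmic bounds on Sobolev norms for
    time dependent linear Schr\"odinger equations}, Comm. Partial
  Differential Equations \textbf{33} (2008) 2164--2179;
  arXiv:0805.3771.

\end{thebibliography}
\end{document}
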